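# Minimax Rates for Learning Multidimensional Persuasion from Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how well a sender can design information when the prior is known only through $n$ independent samples. The state lies in $\mathbb R^d$, the receiver is exactly Bayesian, and the sender's payoff depends on the posterior mean. Existing guarantees require finitely many states or actions, restrict the competing policies, or concern a scalar state. We remove these restrictions. For arbitrary priors on the cube and payoffs of Hölder smoothness $\alpha\in[1,2]$, the minimax regret is $n^{-2\alpha/(4+\alpha(d-1))}$ up to logarithmic factors, in every dimension. For Lipschitz payoffs the rate is $n^{-2/(d+3)}$, and it persists for unbounded priors with finite variance. A one-pass algorithm attains these rates. The main tool is a new packing inequality for line segments on the boundary of a convex body.

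## 1 Introduction

Given a random state $X\in\mathbb R^d$ with prior $P$ and a payoff function $V$, the *moment persuasion problem* is to choose a kernel $\pi$ from states to signals $S$ that solves

$$
\mathrm{OPT}(P)=\sup_\pi U(\pi,P),\qquad U(\pi,P)=\mathbb E\,V\big(\mathbb E[X\mid S]\big). \tag{1.1}
$$

This is the model of Kamenica and Gentzkow (2011) for a receiver who acts on the posterior mean. It covers public signals to several receivers, products with several attributes, and senders who are themselves only partially informed. When $P$ is known, the problem is well understood. Rayo and Segal (2010) studied a quadratic payoff in the plane, and Dworczak and Martini (2019) described the scalar case through convex price functions. Dworczak and Kolotilin (2024) proved strong duality for Lipschitz payoffs in every dimension, and Malamud and Schrimpf (2021) described the geometry of optimal signals.

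In applications the prior must be learned from data. Dughmi and Xu (2016) gave a sampling algorithm for finitely many actions, whose recommendations are approximately incentive compatible. Zu, Iyer and Xu (2021), Li and Lin (2024) and Bacchiocchi et al. (2024) obtained regret bounds for repeated persuasion with an unknown prior. However, these three works assume a finite state space, and their guarantees do not extend to a continuum of states. Balcan, Pagare and Singh (2026) bounded the sample complexity of jointly designing prices and signals about a scalar value.

Tang et al. (2025) asked whether, on a large or infinite state space, finitely many samples let the sender match a sender who knows the prior. Their model also allows the payoff-relevant outcome to be unobserved. They answered positively for finitely many actions, against the policies induced by a fixed hypothesis class. To our knowledge, the rate at which the unrestricted optimum (1.1) can be learned has remained open.

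The natural approach is to round the state to a grid of mesh $\delta$ and optimize for the empirical histogram. The payoff of a fixed policy is Lipschitz in total variation, so this loses $O(\delta+\sqrt{\delta^{-d}/n})$, which gives the rate $n^{-1/(d+2)}$. We show that the optimal exponent is strictly larger in every dimension, and nearly twice as large when $d$ is large.

### Main Contributions

Table 1 compares our setting with earlier work. Our results are as follows.

1. **Minimax rates without assumptions on the prior.** Theorem 3.2 gives upper and lower bounds that match up to a factor $(\log n)^4$, for every $d\ge1$ and $\alpha\in[1,2]$. The rate is $n^{-2/(d+3)}$ for Lipschitz payoffs and $n^{-2/(d+1)}$ for smooth ones.
2. **Priors with finite variance.** Theorem 3.3 extends the Lipschitz rate to all priors on $\mathbb R^d$ with a bounded second moment.
3. **An oracle inequality.** Proposition 3.4 shows that one algorithm competes with every policy, at a cost proportional to the total *width* of that policy's signals.
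4. **Near-optimal policies of small width.** Proposition 4.1 shows that accuracy $\varepsilon$ needs total width only $\varepsilon^{-(d-1)/2}$, up to logarithms. It rests on the packing inequality of Lemma 4.2.

| | States | Receiver | Benchmark |
|---|---|---|---|
| Dughmi and Xu (2016) | Arbitrary | Finitely many actions, approximate incentives | All policies |
| Zu et al. (2021); Li and Lin (2024) | Finite | Finitely many actions | All policies |
| Tang et al. (2025) | Arbitrary | Finitely many actions, calibrated forecasts | A fixed class |
| This paper | $[0,1]^d$ or $\mathbb R^d$ | Exact posterior mean, Lipschitz payoff | All policies |

*Table 1: Settings for persuasion with an unknown prior. The feedback models also differ. Li and Lin (2024), for example, learn from the receiver's actions.*

### Organization

Section 2 sets up the problem. Section 3 presents the algorithm and the rates, and Section 4 presents the geometric results behind them. Section 5 concludes. All remaining proofs are in Appendices A–E.

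### Notations

We write $|x|$ for the Euclidean norm, $x\cdot y$ for the inner product, $e_i$ for the coordinate vectors, and $\langle x\rangle=1+|x|$. We also put

$$
\sigma(x,m)=\max\{\langle x\rangle,\langle m\rangle\},\qquad \varrho(x,m)=\frac{|x-m|}{\sigma(x,m)}\le2 .
$$

On the unit cube, $\varrho$ is comparable to the Euclidean distance. Constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on the dimension unless stated otherwise. Throughout, $n\ge2$.

## 2 Preliminaries

### 2.1 Policies and Regret

A *policy* is a Markov kernel from states to a standard Borel signal space. A *learning rule* uses $V$ and i.i.d. samples $X_1,\dots,X_n\sim P$ to announce a policy $\hat\pi$, which is then applied to a new state. The receiver knows $\hat\pi$ and $P$. The regret of the rule is

$$
\mathrm{Reg}_n(\hat\pi,P)=\mathrm{OPT}(P)-\mathbb E\,U(\hat\pi,P),
$$

where the expectation is over the sample.

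Suppose $P$ has finite support and $\pi$ has finitely many signals, with posterior means $m_s$. We define the *width* of $\pi$ as

$$
W_\varepsilon(\pi)=\sum_s\Big(\sqrt\varepsilon+\max\{\varrho(x,m_s):\mathbb P(X=x,S=s)>0\}\Big),
$$

summing over signals of positive probability. A signal that pools distant states contributes about $1$. A signal that pools only nearby states contributes much less.

### 2.2 Labels and Rounding

A *grid* $G$ of mesh $\varepsilon\le1/2$ is the intersection of $\varepsilon\mathbb Z^d$ with a nondegenerate axis-parallel box whose corners lie in $\varepsilon\mathbb Z^d$. Let $T(x)$ be a nearest point of $G$ to $x$. Our policies use points $m\in G$, called *labels*, as signals. For such a policy put

$$
p_m=\mathbb E\,\pi(m\mid X),\qquad b_m=\mathbb E[\pi(m\mid X)(X-m)],\qquad w_m=\mathbb E[\pi(m\mid X)\,|X-m|\,\sigma(X,m)].
$$

Label $m$ induces the posterior mean $m+b_m/p_m$, so

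$$
U(\pi,P)=\sum_{m:\,p_m>0}p_m\,V(m+b_m/p_m). \tag{2.1}
$$

Thus $b_m$ is the calibration error of the label. The link between calibration and persuasion is developed by Jain and Perchet (2024).

**Lemma 2.1.** Let $V$ be $1$-Lipschitz, let $P'$ be the law of $T(X)$, and let $\Delta=\mathbb E|X-T(X)|$. Then $\mathrm{OPT}(P)\le\mathrm{OPT}(P')+\Delta$. Moreover, applying a policy $\pi$ to $T(X)$ earns at least $U(\pi,P')-\Delta$ under $P$.

*Proof.* For any signal $S$, Jensen's inequality gives $\mathbb E\big|\mathbb E[X\mid S]-\mathbb E[T(X)\mid S]\big|\le\Delta$. This proves the second claim. For the first, the conditional law of $S$ given $T(X)$ is a policy for $P'$. ∎

## 3 Main Results

### 3.1 Overview of the Learning Rule

Each label has a *multiplier* $a_t(m)$, which corrects its calibration error, and a *capacity* $u_t(m)$, which limits its use on distant states. Capacities start small and grow only when they bind.

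**Algorithm 1.** The inputs are a grid $G$, a function $v$ on $\operatorname{conv}G$, vectors $g(m)$ with $|g(m)|\le1$, a finite set $\mathcal A\subset\mathbb R^d$ with $|\mathcal A|\ge2$, and $\lambda>0$. Put $\lambda'=2\lambda\log|\mathcal A|$, $u_1(m)=1/|G|$ and $H_0(m,a)=0$. For $t=1,\dots,n$:

1. Put $\theta_t(m)=\lambda u_t(m)$. Let $a_t(m)$ be the average of the points $a\in\mathcal A$ with weights proportional to $\exp(-H_{t-1}(m,a)/\theta_t(m))$.
2. For $x\in G$, give label $m$ the score
$$r_t(m,x)=v(m)+\big(g(m)+a_t(m)\big)\cdot(x-m).$$
Define $\pi_t(\cdot\mid x)$ by visiting the labels in decreasing order of score, with ties broken in a fixed order. Assign probability $u_t(m)/\varrho(x,m)$ to each, reducing the last assignment so that the total is one. The label $m=x$ has unlimited room. Let $\tau_t(x)$ be the score of the last label used.
3. Observe $x=T(X_t)$. Put $\beta_t(m)=(r_t(m,x)-\tau_t(x))_+/\varrho(x,m)$ for $m\ne x$, and $\beta_t(x)=0$. With $z_t(m,a)=\pi_t(m\mid x)\,a\cdot(x-m)$, update
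$$
u_{t+1}(m)=u_t(m)\Big(1+\frac{\beta_t(m)}{\lambda'}\Big),\qquad H_t(m,a)=H_{t-1}(m,a)+z_t(m,a)+\frac{z_t(m,a)^2}{\theta_t(m)} .
$$

The output is $\hat\pi(m\mid x)=\frac1n\sum_{t=1}^n\pi_t(m\mid T(x))$.

Dual updates for stochastic allocation appear in Agrawal and Devanur (2015). The second-order weights in step 1 follow Cesa-Bianchi, Mansour and Stoltz (2007) and Koolen and van Erven (2015). Multiplicative growth of capacities is familiar from online covering (Alon et al., 2009).

### 3.2 Bounded Priors

**Assumption 3.1 (Smoothness of the payoff).** Let $\alpha\in[1,2]$. The function $V:[0,1]^d\to\mathbb R$ is $1$-Lipschitz. If $\alpha>1$, it is also differentiable, with

$$|V(y)-V(x)-\nabla V(x)\cdot(y-x)|\le|y-x|^\alpha .$$

**Theorem 3.2.** Let $d\ge1$, $\alpha\in[1,2]$ and

$$
\gamma=\frac{2\alpha}{4+\alpha(d-1)} .
$$

**(i).** Under Assumption 3.1, Algorithm 1 with the inputs in Appendix D satisfies, for every prior $P$ on $[0,1]^d$,

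$$
\mathrm{Reg}_n(\hat\pi,P)\le C\,n^{-\gamma}(\log n)^4 .
$$

**(ii).** There is a payoff $V$ satisfying Assumption 3.1 and independent of $n$ such that every learning rule satisfies

$$
\sup_P\mathrm{Reg}_n(\hat\pi,P)\ge c\,n^{-\gamma}.
$$

For $\alpha=2$ this payoff is a polynomial.

**Remark (Comments to Theorem 3.2).** To reach regret $\varepsilon$, the sender must in effect calibrate $\varepsilon^{-(d-1)/2}$ wide signals, each to accuracy $\varepsilon^{1/\alpha}$. This takes $\varepsilon^{-(d-1)/2-2/\alpha}=\varepsilon^{-1/\gamma}$ samples.

There is no $n^{-1/2}$ floor. For smooth payoffs the regret is $n^{-1}$ on the line and $n^{-2/3}$ in the plane, up to logarithms. The planar upper bound covers the model of Rayo and Segal (2010). By part (ii), smoothness beyond $\alpha=2$ does not improve the worst-case rate. For $d>3$, even the Lipschitz rate is faster than the rate $n^{-1/d}$ at which the empirical measure approaches $P$ in the $1$-Wasserstein distance (Dudley, 1969).

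The exponent $2/(d+3)$ also occurs in the swap regret bound of Fishelson et al. (2025), through polytope approximation. That problem is different, and we do not use their result.

**Remark (Practical consideration).** The grid in part (i) has $O(n^{\gamma d})=O(n^2)$ labels. Round $t$ evaluates $\pi_t$ only at the observed state, so training takes $O(n^3\log n)$ arithmetic operations. The implied constant depends on $d$, but the exponent does not.

### 3.3 Priors with Finite Variance

For unbounded priors we confine the labels to a growing box. Ding, Li and Xue (2024) use such a sieve on the domain of a convex conjugate to handle heavy tails in optimal transport. We also penalize distant labels, so that the size of the box does not affect the exponent.

**Theorem 3.3.** Let $V:\mathbb R^d\to\mathbb R$ be $1$-Lipschitz. Algorithm 1 with the inputs in Appendix D satisfies, for every prior with $\mathbb E|X|^2\le B$,

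$$
\mathrm{Reg}_n(\hat\pi,P)\le C_{d,B}\,n^{-2/(d+3)}(\log n)^4 .
$$

For $B\ge d$, there is a $1$-Lipschitz $V$ for which every rule has worst-case regret at least $c\,n^{-2/(d+3)}$ over these priors.

### 3.4 An Oracle Inequality

Both upper bounds use the following result. In it, $p_m,b_m,w_m$ are the quantities of Section 2.2 for $\hat\pi$, computed under $P$ with the sample held fixed.

**Proposition 3.4.** Let $P$ be supported on a grid $G$ of mesh $\varepsilon$. Suppose that $v$ is $L$-Lipschitz, that $|a|\le A$ on $\mathcal A$, and that $\lambda\ge(L+1+2A)\max_{x\in G}\langle x\rangle$. Define

$$
J(\hat\pi)=\sum_{m\in G}\Big[p_mv(m)+g(m)\cdot b_m+\min_{a\in\mathcal A}\Big(a\cdot b_m+\frac{3|a|^2w_m}{\lambda}\Big)\Big].
$$

Then every policy $\pi$ with finitely many signals and posterior mean $M$ satisfies

$$
\mathbb E\,J(\hat\pi)\ge\mathbb E\,v(M)-C\varepsilon-C\,\frac{\lambda\log|\mathcal A|\,\log|G|}{n}\,\big(1+W_\varepsilon(\pi)\big),
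$$

where $C$ depends only on $d$, $L$ and $A$.

## 4 Policies of Small Width

An optimal policy can have very large width, so Proposition 3.4 requires a better comparator. The next result supplies one. Its construction depends on $P$, but the algorithm never has to compute it.

**Proposition 4.1.** Let $P$ be supported on a grid $G$ of mesh $\varepsilon$, put $R=\max_G\langle x\rangle$, and let $V$ be $1$-Lipschitz on $\operatorname{conv}G$. There is a policy $\pi$ with finitely many signals such that

$$
U(\pi,P)\ge\mathrm{OPT}(P)-C\varepsilon\log|G|\;\mathbb E\langle X\rangle
$$

and

$$
W_\varepsilon(\pi)\le C\,\varepsilon^{-(d-1)/2}\log(1/\varepsilon)\,\log|G|\,\log(2R).
$$

The proof has two parts. We first merge signals until the points $(m_s,V(m_s))$ fall into a few families, each in strictly convex position. We then reoptimize. By duality, each signal pools only states on which a convex price function is affine, so a wide signal gives a long segment in the graph of that function. The following lemma limits the number of such segments.

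Call a finite family of points *$h$-independent* if each point is at distance greater than $h$ from the convex hull of the others.

**Lemma 4.2 (Packing of boundary segments).** Let $D\ge2$ and $0<h\le1/2$. Let $z_i,y_i$ $(i\in I)$ be finitely many points in a ball of radius $R_0$ in $\mathbb R^D$, and let $K$ be their convex hull. Assume that

1. the points $z_i$ are $h$-independent;
2. for each $i$ there is $\nu_i\ne0$ with $\nu_i\cdot z_i=\nu_i\cdot y_i=\max_{w\in K}\nu_i\cdot w$.

Then

$$
\sum_{i\in I}\big(\sqrt h+|y_i-z_i|\big)\le C_{D,R_0}\,h^{-(D-2)/2}\log(1/h).
$$

**Remark (Comments to Lemma 4.2).** An $h$-independent set can have order $h^{-(D-1)/2}$ points, and no more, by the packing argument of Dudley (1974) and Bronshteyn and Ivanov (1975). The lemma says that only about a fraction $\sqrt h$ of that many can lie on long boundary segments. This saving turns $d$ into $d-1$ in our rates. Affine normalization of caps, which the proof also uses, goes back in the study of boundary segments to Ewald, Larman and Rogers (1970).

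## 5 Conclusion

We have determined the minimax exponent for learning moment persuasion from samples, in every dimension and for all payoff classes between Lipschitz and smooth. The exponent is set by the number of wide signals that a near-optimal policy needs. We do not know whether the logarithmic factors are necessary. Discontinuous payoffs and priors with infinite variance are outside the scope of our results.

## Appendix A: Proof of Lemma 4.2

Constants in this appendix may depend on $D$ and $R_0$. We use the following volume estimate. Let $K\subset\mathbb R^k$ be compact and convex with diameter $\lesssim1$, and let $0<\delta\lesssim1$. By Steiner's formula, the $\sqrt k\,\delta$-neighborhood of the shell

$$\{w:1-C\delta\le\operatorname{dist}(w,K)\le1\}$$

has volume $O(\delta)$. Hence the shell meets $O(\delta^{1-k})$ cubes of a grid of side $\delta$, and any $\delta$-separated subset of it has $O(\delta^{1-k})$ points.

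**Lemma A.1.** Let $z_1,\dots,z_N\in\mathbb R^k$ form a set of diameter $\lesssim1$, and let $0<\kappa\le1$. Let $\Gamma_i$ be the set of unit vectors $v$ with $v\cdot(z_i-z_j)\ge\kappa$ for all $j\ne i$.

**(i).** If every $\Gamma_i$ is nonempty, then $N\lesssim\kappa^{-(k-1)/2}$.

**(ii).** If every $\Gamma_i$ contains a great-circle arc of length $\gtrsim1$, then $N\lesssim\kappa^{-(k-2)/2}$.

*Proof.* For $v\in\Gamma_i$, the point $z_i+v$ is at distance one from $\operatorname{conv}\{z_j\}$. If $v'\in\Gamma_j$ with $j\ne i$, then

$$
|(z_i+v)-(z_j+v')|^2\ge4\,(v-v')\cdot(z_i-z_j)\ge8\kappa .
$$

Choose one vector from each $\Gamma_i$ in case (i). In case (ii), choose $\gtrsim\kappa^{-1/2}$ vectors from each that are $\sqrt\kappa$-separated. Apply the volume estimate with $\delta=\sqrt\kappa$. ∎

*Proof of Lemma 4.2.* We may assume $|I|\ge2$. By independence, there are unit vectors $u_i$ with $u_i\cdot(z_i-z_j)\ge h$ for $j\ne i$. Let $x_i$ maximize $u_i\cdot w$ over $w\in K$, and put

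$$
f_i(w)=u_i\cdot(x_i-w),\qquad \tau_i=\max\{h,\,f_i(z_i),\,f_i(y_i)\}.
$$

Each $f_i$ is affine and nonnegative on $K$. For $\tau=h,2h,4h,\dots$, let $I_\tau=\{i:\tau/2<\tau_i\le\tau\}$. Since $\tau_i\lesssim1$, only $O(\log(1/h))$ of these classes are nonempty. It therefore suffices to prove

$$
\sum_{i\in I_\tau}\big(\sqrt\tau+|y_i-z_i|\big)\lesssim h^{-(D-2)/2}. \tag{A.1}
$$

**Step 1: Grouping the segments.** For $i\in I_\tau$, define the segment

$$
\Sigma_i=\Big\{\tfrac14\big(x_i+(1+t)z_i+(2-t)y_i\big):0\le t\le1\Big\}\subset K .
$$

It has length $|y_i-z_i|/4$, and $f_i\le\tau$ on it. Thus every point of $\Sigma_i+u_i$ has distance from $K$ between $1-\tau$ and $1$.

Take a grid of cubes of side $\sqrt\tau$. The segments $\Sigma_i+u_i$ together meet $O(\tau^{-(D-1)/2})$ cubes. Segment $i$ alone meets $\gtrsim1+|y_i-z_i|/\sqrt\tau$ cubes. Fix a cube, and let $J\subset I_\tau$ index the segments that meet it. By double counting, (A.1) follows from

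$$
|J|\lesssim(\tau/h)^{(D-2)/2}. \tag{A.2}
$$

We prove this for $|J|\ge2$, the other cases being trivial.

**Step 2: Normalizing a group.** For $i\in J$, choose $w_i\in\Sigma_i$ with $w_i+u_i$ in the cube. Using $a\cdot b\le|a+b|^2/4$, we get for $i,j\in J$

$$
f_i(w_j)+f_j(w_i)=f_i(w_i)+f_j(w_j)+(u_i-u_j)\cdot(w_i-w_j)\le(2+D/4)\,\tau .
$$

The point $w_j$ gives weight at least $1/4$ to each of $x_j,y_j,z_j$. Hence, for every $i\in J$,

$$
0\le f_i\le(8+D)\tau\quad\text{on}\quad E=\operatorname{conv}\{x_j,y_j,z_j:j\in J\}.
$$

Let $k=\dim E$. By John's theorem, there are affine coordinates on the affine hull of $E$ in which $E$ contains the unit ball and lies in the concentric ball of radius $k$. We work in these coordinates from now on.

The gradient $\tilde u_i$ of $-f_i/\tau$ satisfies $|\tilde u_i|\le(8+D)/2$. Also, $\tilde u_i\cdot(z_i-z_j)\ge h/\tau$ for $j\in J\setminus\{i\}$. Thus $\hat u_i=\tilde u_i/|\tilde u_i|$ satisfies

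$$
\hat u_i\cdot(z_i-z_j)\ge\kappa:=\frac{2h}{(8+D)\tau}. \tag{A.3}
$$

If $k\le D-1$ or $\tau=h$, Lemma A.1(i) now gives (A.2).

**Step 3: Finding an arc of normals.** Suppose $k=D$ and $\tau\ge2h$. In the new coordinates, the second hypothesis gives a unit vector $\hat\nu_i$ whose linear functional is maximized over $E$ at both $z_i$ and $y_i$. Since $\tau_i>\tau/2\ge h$, some $w\in\{z_i,y_i\}$ has $f_i(w)>\tau/2$. For this $w$,

$$
\hat u_i\cdot(x_i-w)\ge\frac1{8+D},\qquad \hat\nu_i\cdot(x_i-w)\le0 .
$$

As $|x_i-w|\le2D$, it follows that $|\hat u_i-\hat\nu_i|\gtrsim1$.

We also have $\hat\nu_i\cdot(z_i-z_j)\ge0$, so (A.3) rules out $\hat\nu_i=-\hat u_i$. The unit vectors

$$
\frac{\hat u_i+s\hat\nu_i}{|\hat u_i+s\hat\nu_i|},\qquad0\le s\le1,
$$

therefore trace an arc whose length is half the angle between $\hat u_i$ and $\hat\nu_i$. Each of them satisfies (A.3) with $\kappa/2$ in place of $\kappa$. Lemma A.1(ii) gives (A.2). ∎

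## Appendix B: Proof of Proposition 4.1

Posterior beliefs lie in a simplex of dimension at most $|G|-1$, and the payoff is continuous in the belief. By compactness and Carathéodory's theorem, there is an optimal policy with at most $N_0=|G|+1$ signals. We start from this policy, and write $z(m)=(m,V(m))\in\mathbb R^{d+1}$.

Partition $\mathbb R^d$ into half-open cubes as follows. One cube is $[-1,1)^d$. For each $j\ge0$, divide $[-2^{j+1},2^{j+1})^d\setminus[-2^j,2^j)^d$ into cubes of side $2^j$. A cube $Q$ of side $\ell_Q$ satisfies $\langle x\rangle\asymp\ell_Q$ on $Q$, and $O(\log(2R))$ cubes meet $\operatorname{conv}G$.

Let $P_Q$ be the total probability of the signals whose posterior means lie in $Q$. By Jensen's inequality,

$$
\sum_Q\ell_QP_Q\lesssim\mathbb E\langle X\rangle. \tag{B.1}
$$

**Step 1: A merging operation.** Consider a collection of signals with means in $Q$, each of probability at most $\mu$. Suppose their lifted means $z(m_s)$ are not $\varepsilon\ell_Q$-independent. By Carathéodory's theorem, there are distinct signals $0,1,\dots,k$ in the collection, with $k\le d+2$, and weights $c_i>0$ summing to one, such that

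$$
\Big|z(m_0)-\sum_{i=1}^kc_i\,z(m_i)\Big|\le\varepsilon\ell_Q .
$$

Let $p_i$ be the probability of signal $i$, and put $\theta=\min_{1\le i\le k}p_i/c_i\le(d+2)\mu$. Whenever signal $i\ge1$ would be sent, send signal $0$ instead with probability $\theta c_i/p_i$.

At least one signal disappears. The surviving signals $i\ge1$ keep their posterior means. Signal $0$ has the new mean

$$m_0'=\frac{p_0m_0+\theta\sum_ic_im_i}{p_0+\theta},$$

which lies in $Q$ and satisfies $(p_0+\theta)|m_0'-m_0|\le\theta\varepsilon\ell_Q$. The payoff changes by

$$
(p_0+\theta)\big(V(m_0')-V(m_0)\big)+\theta\Big(V(m_0)-\sum_ic_iV(m_i)\Big)\ge-2(d+2)\,\mu\varepsilon\ell_Q .
$$

**Step 2: Merging in stages.** Fix $Q$ with $P_Q>0$, and initially call all its signals active. For $j=0,1,\dots,\lceil\log_2N_0\rceil$, put $\mu_j=2^jP_Q/N_0$. In stage $j$, apply the operation repeatedly to the active signals whose current probability is at most $\mu_j$. Stop when their lifted means are $\varepsilon\ell_Q$-independent. Then make these signals inactive and record them as one *family*.

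At the start of stage $j$ there are at most $2P_Q/\mu_j$ active signals. For $j=0$ this follows from the definition of $N_0$. For $j\ge1$, it holds because every active signal has probability greater than $\mu_{j-1}$. Each operation removes a signal, so the stage loses at most $4(d+2)\varepsilon\ell_QP_Q$.

No signal remains active after the last stage. By (B.1), the total loss over all cubes is $O(\varepsilon\log|G|\,\mathbb E\langle X\rangle)$. The number of families is $O(\log|G|\log(2R))$.

**Step 3: Reoptimizing.** Let $\mathcal M$ be the resulting set of posterior means. Consider the linear program in variables $q(m,x)\ge0$, for $m\in\mathcal M$ and $x\in\operatorname{supp}P$:

$$
\max\sum_{m,x}q(m,x)V(m)\quad\text{subject to}\quad\sum_mq(m,x)=P(x),\qquad\sum_xq(m,x)(x-m)=0 .
$$

The merged policy is feasible. An optimal $q$ therefore defines a policy $\pi$ with the required payoff, in which each used signal $m$ has posterior mean $m$.

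By linear programming duality, there are numbers $f(x)$ and affine functions $F_m(x)=V(m)+\xi_m\cdot(x-m)$ such that $F_m\le f$ on $\operatorname{supp}P$, with equality whenever $q(m,x)>0$. Let $F=\max_mF_m$. For a used signal $m$, the convex set $\{F=F_m\}$ contains every $x$ with $q(m,x)>0$. It therefore contains their mean $m$. In particular, $F(m)=V(m)$.

**Step 4: Bounding the width.** Fix a family, lying in a cube $Q$, and discard its unused means. For each remaining $m$, let $x_m$ be a state farthest from $m$ among those with $q(m,x)>0$.

The segment from $z(m)$ to $(x_m,F(x_m))$ lies in the graph of $F_m$, which is a supporting hyperplane of the epigraph of $F$. It also lies in that epigraph, and its length is at least $|x_m-m|$. Let $y_m$ be its point at distance $\min\{|x_m-m|,\ell_Q\}$ from $z(m)$.

After division by $\ell_Q$, the points $z(m)$ and $y_m$ lie in a ball of radius $O(1)$. They satisfy Lemma 4.2 with $D=d+1$, $h=\varepsilon$ and $\nu_m=(\xi_m,-1)$. Hence

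$$
\sum_m\Big(\sqrt\varepsilon+\min\{|x_m-m|/\ell_Q,\,1\}\Big)\lesssim\varepsilon^{-(d-1)/2}\log(1/\varepsilon).
$$

Whenever $q(m,x)>0$, we have $\varrho(x,m)\lesssim\min\{|x_m-m|/\ell_Q,1\}$. Summing over the families completes the proof. ∎

## Appendix C: Proof of Proposition 3.4

Here $T(X_t)=X_t$. Let $\mathbb E_t$ denote expectation given $X_1,\dots,X_{t-1}$. The quantities $u_t,\theta_t,a_t$ and the kernel $\pi_t$ are determined by these samples.

Let $\pi^*$ be the policy that runs $\pi$ and sends the label $T(M)$. Put

$$u^*(m)=\max_{x\in\operatorname{supp}P}\pi^*(m\mid x)\,\varrho(x,m).$$

Since $|T(M)-M|\le\sqrt d\,\varepsilon$, we have $\varrho(x,T(M))\lesssim\varrho(x,M)+\varepsilon$, and therefore $\sum_mu^*(m)\lesssim W_\varepsilon(\pi)$. Conditioning on the signal of $\pi$ also gives

$$
\mathbb E_t\sum_m\pi^*(m\mid X_t)\,r_t(m,X_t)\ge\mathbb E\,v(M)-(L+1+A)\sqrt d\,\varepsilon . \tag{C.1}
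$$

**Step 1: The capacities.** Fix $t$ and write $x=X_t$. The label $x$ has unlimited room, so $\tau_t(x)\ge r_t(x,x)=v(x)$. Consequently,

$$0\le\beta_t(m)\le(L+1+A)\,\sigma(x,m)\le\lambda'.$$

Every label with $\beta_t(m)>0$ is filled to capacity, meaning that $\pi_t(m\mid x)\varrho(x,m)=u_t(m)$. It follows that

$$
\sum_m\pi_t(m\mid x)\,r_t(m,x)=\tau_t(x)+\sum_m\beta_t(m)u_t(m),
$$

$$
\sum_m\pi^*(m\mid x)\,r_t(m,x)\le\tau_t(x)+\sum_m\beta_t(m)u^*(m).
$$

A capacity grows only when it is at most $2$, and then it at most doubles. Thus $u_t(m)\le4$ always. Since $\log_2(1+s)\ge s$ on $[0,1]$, we obtain

$$\sum_t\beta_t(m)\le\lambda'\log_2(4|G|).$$

Moreover, $\beta_t(m)u_t(m)=\lambda'(u_{t+1}(m)-u_t(m))$ and $\sum_mu_1(m)=1$. Summing over $t$ and using (C.1) yields

$$
\begin{aligned}
\mathbb E\sum_{t,m}\pi_t(m\mid X_t)\,r_t(m,X_t)\ge{}&n\,\mathbb E\,v(M)-Cn\varepsilon-C\lambda'\log|G|\,\big(1+W_\varepsilon(\pi)\big)\\
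&+\lambda'\,\mathbb E\sum_mu_{n+1}(m).
\end{aligned} \tag{C.2}
$$

**Step 2: The multipliers.** Fix $m$ and omit it from the notation. Put $s_t(a)=z_t(a)/\theta_t$. The capacity constraint gives $|s_t(a)|\le A\sigma(X_t,m)/\lambda\le1/2$. For $|s|\le1/2$ we have

$$
e^{-s-s^2}\le1-s,\qquad e^{s+s^2}\le1+s+3s^2. \tag{C.3}
$$

For $\phi:\mathcal A\to\mathbb R$, define

$$\Phi_\theta(\phi)=\theta\log\Big(\frac1{|\mathcal A|}\sum_ae^{\phi(a)/\theta}\Big).$$

This is at least $\max\phi-\theta\log|\mathcal A|$, and it is nonincreasing in $\theta$ by the power mean inequality. The sequence $\theta_t$ is nondecreasing. Set $\theta_0=\theta_1$.

The first inequality in (C.3) and the definition of $a_t$ give

$$
\Phi_{\theta_t}(-H_t)\le\Phi_{\theta_t}(-H_{t-1})-\pi_t(m\mid X_t)\,a_t\cdot(X_t-m).
$$

The first term on the right is at most $\Phi_{\theta_{t-1}}(-H_{t-1})$. Telescoping,

$$
\sum_t\pi_t(m\mid X_t)\,a_t\cdot(X_t-m)\le\min_aH_n(a)+\theta_n\log|\mathcal A| . \tag{C.4}
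$$

**Step 3: From the sample to the prior.** Define

$$\bar H_t(a)=\sum_{j\le t}\theta_j\,\mathbb E_j\big[s_j(a)+3s_j(a)^2\big].$$

By the second inequality in (C.3), the increment of $H_t(a)-\bar H_t(a)$, divided by $\theta_t$, has conditional exponential moment at most one. Jensen's inequality and monotonicity in $\theta$ then show that $\Phi_{\theta_t}(H_t-\bar H_t)$ is a supermartingale starting at zero. Hence

$$
\mathbb E\max_a\big(H_n(a)-\bar H_n(a)\big)\le\log|\mathcal A|\;\mathbb E\,\theta_n . \tag{C.5}
$$

The capacity constraint also gives

$$\theta_ts_t(a)^2\le\frac{|a|^2}{\lambda}\,\pi_t(m\mid X_t)\,|X_t-m|\,\sigma(X_t,m).$$

Therefore $\bar H_n(a)\le n\,(a\cdot b_m+3|a|^2w_m/\lambda)$ for every $a$.

Combine this with (C.4) and (C.5), and sum over $m$. The expected contribution of the terms $v(m)+g(m)\cdot(X_t-m)$ is $n\,\mathbb E\sum_m(p_mv(m)+g(m)\cdot b_m)$. We obtain

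$$
\mathbb E\sum_{t,m}\pi_t(m\mid X_t)\,r_t(m,X_t)\le n\,\mathbb E\,J(\hat\pi)+\lambda'\,\mathbb E\sum_mu_n(m).
$$

Since $u_n\le u_{n+1}$, comparison with (C.2) proves the proposition. ∎

## Appendix D: Proofs of the Upper Bounds

### D.1 Proof of Theorem 3.2(i)

Take $\varepsilon=1/\lceil n^\gamma\rceil$, $G=\varepsilon\mathbb Z^d\cap[0,1]^d$ and $v=V$. Take $g=0$ if $\alpha=1$, and $g=\nabla V$ otherwise. In both cases,

$$
V(m+t)\ge V(m)+g(m)\cdot t-|t|^\alpha . \tag{D.1}
$$

The remaining inputs are

$$
\mathcal A=\{0\}\cup\{\pm2^je_i:\ 1\le i\le d,\ j\in\mathbb Z,\ \varepsilon\le2^j\le4d\},\qquad\lambda=96\,d^2\,\varepsilon^{1-2/\alpha}.
$$

Proposition 3.4 applies with $L=1$ and $A=4d$. By Lemma 2.1, we may assume that $P$ is supported on $G$, at a cost of $O(\varepsilon)$.

For $p_m>0$ put $t=b_m/p_m$. Then $|t|\le\sqrt d$ and $w_m\le2d\,p_m$. We claim that

$$
\min_{a\in\mathcal A}\Big(a\cdot b_m+\frac{3|a|^2w_m}{\lambda}\Big)\le p_m\big(\varepsilon-|t|^\alpha\big). \tag{D.2}
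$$

If $|t|^\alpha\le\varepsilon$, take $a=0$. Otherwise, choose $i$ with $|t_i|\ge|t|/\sqrt d$, and choose a power of two $2^j$ between $2\sqrt d\,|t|^{\alpha-1}$ and $4\sqrt d\,|t|^{\alpha-1}$. The vector $a=-\operatorname{sign}(t_i)2^je_i$ belongs to $\mathcal A$ and satisfies $a\cdot t\le-2|t|^\alpha$. Since $|t|>\varepsilon^{1/\alpha}$ and $\alpha\le2$,

$$
\frac{6d|a|^2}{\lambda}\le|t|^{2\alpha-2}\varepsilon^{2/\alpha-1}\le|t|^\alpha .
$$

This proves (D.2).

By (2.1), (D.1) and (D.2), we have $J(\hat\pi)\le U(\hat\pi,P)+\varepsilon$. Apply Proposition 3.4 to the policy of Proposition 4.1. Here $R\lesssim1$, and both $\log|G|$ and $\log|\mathcal A|$ are $O(\log n)$. Thus

$$
\mathrm{Reg}_n(\hat\pi,P)\lesssim\varepsilon\log n+\frac{\varepsilon^{1-2/\alpha-(d-1)/2}}{n}(\log n)^4\lesssim\varepsilon(\log n)^4,
$$

because $2/\alpha+(d-1)/2=1/\gamma$. ∎

### D.2 Proof of the Upper Bound in Theorem 3.3

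Constants may now depend on $B$. Take $\varepsilon=1/\lceil n^{2/(d+3)}\rceil$, $G=\varepsilon\mathbb Z^d\cap[-1/\varepsilon,1/\varepsilon]^d$, and

$$
v(m)=V(m)-\varepsilon\langle m\rangle^2,\qquad g=0,\qquad\mathcal A=\{\pm\sqrt d\,e_i\}_{i\le d},\qquad\lambda=16d/\varepsilon .
$$

Since $\max_G\langle x\rangle\le2\sqrt d/\varepsilon$, Proposition 3.4 applies with $L=1+4\sqrt d$ and $A=\sqrt d$.

Because $0\in G$, we have $|T(X)|\le2|X|$ and

$$
\mathbb E|X-T(X)|\le\sqrt d\,\varepsilon+\mathbb E\big[|X|\mathbf 1\{|X|>1/\varepsilon\}\big]\le(\sqrt d+B)\,\varepsilon .
$$

By Lemma 2.1, we may assume that $P$ is supported on $G$ and that $\mathbb E\langle X\rangle^2\lesssim1$.

Every $a\in\mathcal A$ has $|a|^2=d$, and $\min_aa\cdot b_m\le-|b_m|$. The inequality $|x-m|\,\sigma(x,m)\le2\langle x\rangle^2+2\langle m\rangle^2$ gives

$$
\frac{3d}{\lambda}\sum_mw_m\le\varepsilon\,\mathbb E\langle X\rangle^2+\varepsilon\sum_mp_m\langle m\rangle^2 .
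$$

The last sum cancels the penalty in $v$. Hence, by (2.1),

$$
J(\hat\pi)\le\sum_m\big(p_mV(m)-|b_m|\big)+C\varepsilon\le U(\hat\pi,P)+C\varepsilon .
$$

For the policy $\pi$ of Proposition 4.1, Jensen's inequality gives $\mathbb E\,v(M)\ge U(\pi,P)-\varepsilon\,\mathbb E\langle X\rangle^2$. Its width is $O(\varepsilon^{-(d-1)/2}(\log n)^3)$, and $|\mathcal A|=2d$. Proposition 3.4 now yields

$$
\mathrm{Reg}_n(\hat\pi,P)\lesssim\varepsilon\log n+\frac{\varepsilon^{-1-(d-1)/2}}{n}(\log n)^4\lesssim\varepsilon(\log n)^4 . \qquad\blacksquare
$$

## Appendix E: Proofs of the Lower Bounds

We use Assouad's method (see Tsybakov, 2009). Write a state as $(y,z)\in[0,1]^{d-1}\times[0,1]$, with $y$ absent when $d=1$. Define

$$
V(y,z)=c_0\big(|y|^2-\psi(z)\big),\qquad\psi(z)=|z(1-2z)|^\alpha .
$$

For a sufficiently small $c_0>0$, this payoff satisfies Assumption 3.1. It is a polynomial when $\alpha=2$.

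**Step 1: The priors.** Put $k=\lceil n^{\gamma/2}\rceil$, $\delta=1/k$, $N=k^{d-1}$ and $\eta=n^{-\gamma/\alpha}/8$. Let $\mathcal Y=\{0,\delta,\dots,(k-1)\delta\}^{d-1}$. For $\omega\in\{0,1\}^{\mathcal Y}$, define $P_\omega$ by taking $Y$ uniform on $\mathcal Y$ and $Z\in\{0,1\}$ with

$$
\mathbb P(Z=1\mid Y=y)=\tfrac14+\eta\,\omega_y .
$$

Let $P_0$ correspond to $\omega\equiv0$. Then $1/2\le dP_\omega/dP_0\le2$.

A sender who knows $\omega$ can reveal $Y$ and split the mean of $Z$ into the values $0$ and $1/2$, where $\psi$ vanishes. By Jensen's inequality this is optimal, so $\mathrm{OPT}(P_\omega)=c_0\,\mathbb E|Y|^2$. The loss of any policy $\pi$ is therefore $c_0\mathcal L(\pi,\omega)$, where

$$
\mathcal L(\pi,\omega)=\mathbb E\big|Y-\mathbb E[Y\mid S]\big|^2+\mathbb E\,\psi\big(\mathbb E[Z\mid S]\big).
$$

**Step 2: Splitting the loss.** We write sums over signals. For a general signal space, read them as integrals of densities with respect to the law of $S$ under $P_0$.

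Let $q_s(y,z)$ be the joint probability of $(S,Y,Z)=(s,y,z)$ under $P_0$, with marginals $q_s(y)$ and $q_s$. Define $p_s(y,z)$, $p_s(y)$ and $p_s$ in the same way under $P_\omega$. Let $z_s$ be the posterior mean of $Z$ under $P_\omega$. For each $y$, divide the signals into three classes, which do not depend on $\omega$:

- $\mathcal S_1(y)$: those with $q_s(y)\le q_s/2$;
- $\mathcal S_2(y)$: those with $q_s(y)>q_s/2$ and $q_s(y,1)<q_s/16$;
- $\mathcal S_3(y)$: those with $q_s(y)>q_s/2$ and $q_s(y,1)\ge q_s/16$.

We have $\sum_sq_s(y,1)=1/(4N)$. Each signal in $\mathcal S_2(y)$ satisfies $q_s(y,1)<q_s(y)/8$, so that class contributes at most $1/(8N)$ to this sum. Hence

$$
\sum_{s\in\mathcal S_1(y)}q_s(y)+\sum_{s\in\mathcal S_3(y)}q_s\ge\frac1{8N}. \tag{E.1}
$$

At most one point of $\mathcal Y$ is at distance less than $\delta/2$ from $\mathbb E[Y\mid S=s]$. The contribution of signal $s$ to the first term of $\mathcal L$ is therefore at least

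$$
\frac{\delta^2}4\Big(p_s-\max_yp_s(y)\Big)\ge\frac{\delta^2}8\Big(q_s-\max_yq_s(y)\Big)\ge\frac{\delta^2}{16}\sum_{y:\,s\in\mathcal S_1(y)}q_s(y).
$$

The classes $\mathcal S_3(y)$ are disjoint for different $y$. Thus $\mathcal L(\pi,\omega)\ge\sum_y\ell_y(\pi,\omega)$, where

$$
\ell_y(\pi,\omega)=\frac{\delta^2}{16}\sum_{s\in\mathcal S_1(y)}q_s(y)+\sum_{s\in\mathcal S_3(y)}p_s\,\psi(z_s).
$$

**Step 3: Flipping one coordinate.** Let $\omega^y$ be $\omega$ with coordinate $y$ flipped, and fix $s\in\mathcal S_3(y)$. Under either prior, $z_s\ge q_s(y,1)/(2q_s)\ge1/32$. The flip changes the quantity

$$p_s(2z_s-1)=\sum_{y'}\big(p_s(y',1)-p_s(y',0)\big)$$

in absolute value by

$$
\frac\eta N\big(\pi(s\mid y,1)+\pi(s\mid y,0)\big)\ge\eta\,q_s(y)\ge\frac{\eta\,q_s}2 .
$$

Under at least one of the two priors, then, $|2z_s-1|\ge\eta/8$, and so $p_s\psi(z_s)\ge(q_s/2)(\eta/256)^\alpha$. Together with (E.1), this shows that every policy satisfies

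$$
\ell_y(\pi,\omega)+\ell_y(\pi,\omega^y)\ge\frac{c\min\{\delta^2,\eta^\alpha\}}{N}\ge\frac{c'\,n^{-\gamma}}{N}. \tag{E.2}
$$

**Step 4: Testing.** Since $N\ge n^{\gamma(d-1)/2}=n^{1-2\gamma/\alpha}$,

$$
\mathrm{KL}\big(P_\omega^{\otimes n},P_{\omega^y}^{\otimes n}\big)\le\frac{16\,n\eta^2}{3N}\le\frac1{12}.
$$

By Pinsker's inequality, the two sample laws are within total variation distance $1/2$. Integrating (E.2) against their minimum gives, for every learning rule,

$$
\mathbb E_\omega\,\ell_y(\hat\pi,\omega)+\mathbb E_{\omega^y}\,\ell_y(\hat\pi,\omega^y)\ge\frac{c'\,n^{-\gamma}}{2N}.
$$

Averaging over $\omega$ and summing over $y$ proves Theorem 3.2(ii).

For the lower bound in Theorem 3.3, take $\alpha=1$ and extend $V$ to a $1$-Lipschitz function on $\mathbb R^d$. Every $P_\omega$ has second moment at most $d$. All posterior means remain in the cube, so the regret is unchanged. ∎
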